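\documentclass[12pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsthm,amsfonts,amsmath}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Bi}{Bi}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}

\title{Eigenvalue Collisions of the Complex Airy Operator on a Segment.
A Short Proof of the Shkalikov--Tumanov Theorem.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\frenchspacing

{\bf Introduction.} The aim of this note is to give a short proof of the theorem of Shkalikov and Tumanov \cite[Theorem 4]{ST1} on the spectrum of the operator
\begin{equation}\label{op}
T(\varepsilon)y=-\varepsilon^{-1}y''+ixy,\qquad \varepsilon>0,
\end{equation}
acting in $L_2(-1,1)$ on the functions $y\in W_2^2[-1,1]$ such that
\begin{equation}\label{bc}
y(-1)=y(1)=0.
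\end{equation}
The operator commutes with the $\mathcal{PT}$ transformation $y(x)\mapsto\overline{y(-x)}$, so its spectrum is invariant under complex conjugation. The theorem says that, as $\varepsilon$ grows, the eigenvalues leave the real axis in consecutive pairs, always at the point $1/\sqrt3$ and at explicitly known moments, and that no other collisions occur.

This operator arises in hydrodynamics and in superconductivity, see \cite{GSZ,RSZ}. Its spectrum for large $\varepsilon$ is described in \cite{Sh}. The first collision, at $\varepsilon\approx12.31$, is computed and studied locally in \cite{RSZ}. For the Neumann conditions the branch points of the eigenvalues were investigated by Stoller, Happer and Dyson \cite{SHD}; further references are given in \cite{MG}.

The paper \cite{ST1} outlines a proof of the theorem. The detailed proof \cite{ST2}, by the same authors, is the closest work to ours. It constructs the curves traced by the complex zeros of all real solutions of the Airy equation and finds the asymptotics of their ends. The collisions are then located on these curves one after another, with the help of the Weierstrass preparation theorem. Non-real collisions are excluded by trapping eigenvalues in the domains bounded by the curves.

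Here all multiple eigenvalues, real or not, are found by one computation at fixed $\varepsilon$ (Step 3 below). Its main point is that the sum of the values of $-\Ai'/\Ai$ at the three points $z$, $e^{\pm2\pi i/3}z$ can be real only if $z^3$ is real. The curves, the asymptotics of the Airy functions in the complex plane and the trapping argument are not needed. A second computation shows that each odd eigenvalue turns exactly once.

We take from \cite{ST1,ST2} the reduction to the Airy equation, the solutions $U_\pm$ and their role at the point $1/\sqrt3$ (Steps 1 and 2), and the idea of identifying the colliding pair by the passages through this point (Step 5). Proving that an eigenvalue is real by comparing two moduli of a canonical product, as at the beginning of Step 3, is a device of Dorey, Dunning and Tateo \cite{DDT} and Shin \cite{Shin}, who also work with rotated solutions.

\medskip
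{\bf 2. General facts.} We use three standard properties of Sturm--Liouville operators.

{\it Multiplicity.} Each eigenvalue $\lambda$ of $T(\varepsilon)$ has one eigenfunction $y$ up to a factor, and $\re\lambda=\varepsilon^{-1}\|y'\|^2/\|y\|^2>0$. Let $y_1,y_2$ be a fundamental system of the equation $-\varepsilon^{-1}y''+ixy=\lambda y$, analytic in $\lambda$. The eigenvalues are the zeros of the characteristic determinant $y_1(-1)y_2(1)-y_1(1)y_2(-1)$, and the algebraic multiplicity of an eigenvalue is the order of the zero \cite[\S\,2]{Naimark}.

{\it Continuity.} The self-adjoint operator $-d^2/dx^2$ with conditions \eqref{bc} has the simple eigenvalues $\mu_n=(\pi n/2)^2$, and $\varepsilon T(\varepsilon)$ differs from it by an operator of norm $\varepsilon$. Hence the spectrum of $\varepsilon T(\varepsilon)$ is discrete and lies in the discs $|\mu-\mu_n|\le\varepsilon$. For $\varepsilon$ in a bounded interval, there are arbitrarily large circles $|\mu|=R$ missing all these discs. Therefore the eigenvalues of $T(\varepsilon)$, repeated according to multiplicity, can be written as continuous functions $\lambda_n(\varepsilon)$ on $(0,\infty)$, with $\varepsilon\lambda_n(\varepsilon)\to\mu_n$ as $\varepsilon\to0$ \cite[\S\S\,II.5.2, IV.3.5]{Kato}. For $\varepsilon\le1$ the discs are disjoint. Each then contains exactly one eigenvalue, which is real by symmetry, and so
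\begin{equation}\label{start}
1<\lambda_1(\varepsilon)<\lambda_2(\varepsilon)<\ldots,\qquad 0<\varepsilon\le1.
\end{equation}
On an interval where $\lambda_n$ is simple, it is analytic and is {\it either real throughout or non-real throughout}. Indeed, the set where $\lambda_n=\overline{\lambda_n}$ is closed. It is also open, because $\overline{\lambda_n}$ is an eigenvalue and a simple eigenvalue has a unique local continuation.

{\it Similarity.} Let a self-adjoint operator have compact resolvent and simple eigenvalues $\mu_1<\mu_2<\ldots$ with $\mu_{n+1}-\mu_n\to\infty$. Then every bounded perturbation of it has a Riesz basis of root vectors \cite[Theorem V.4.15a]{Kato}. This applies to $\varepsilon T(\varepsilon)$. If all the eigenvalues are simple, the isomorphism taking this basis to an orthonormal one makes $T(\varepsilon)$ diagonal. If some eigenvalue is multiple, it has a Jordan chain, which a normal operator cannot have. Thus {\it $T(\varepsilon)$ is similar to a normal operator exactly when all its eigenvalues are simple, and to a self-adjoint operator exactly when they are all simple and real.}

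\medskip
{\bf 3. The complex Airy operator and its characteristic function.} We recall some classical properties of the solutions $\Ai$ and $\Bi$ of the Airy equation $u''=zu$, see \cite[Ch. 11]{Olver}. They are real on the real axis, $\Ai\Bi'-\Ai'\Bi=1/\pi$, and
\begin{equation}\label{zero}
\Bi(0)=\sqrt3\Ai(0)>0,\qquad \Bi'(0)=-\sqrt3\Ai'(0)>0.
\end{equation}
The entire function $\Ai$ has order $3/2$, and all its zeros $-r_1,-r_2,\ldots$ are negative. By Hadamard's factorization theorem,
\begin{equation}\label{h}
h(z):=-\frac{\Ai'(z)}{\Ai(z)}=h(0)+\sum_{n=1}^\infty\Bigl(\frac1{r_n}-\frac1{r_n+z}\Bigr),\qquad h(0)>0.
\end{equation}
Put $\omega=e^{2\pi i/3}$. If $u(z)$ solves the Airy equation, so does $u(\omega z)$.

\begin{Lemma}\label{lem}
{\rm(a)} In the open first quadrant, $\im h(z)>0$ and $\im(zh(z))>0$.

{\rm(b)} For fixed $s>0$, the modulus $|\Ai(s+i\tau)|$, $\tau\in\mathbb R$, is a strictly increasing function of $|\tau|$.

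{\rm(c)} If $z^3$ is not real, then neither is
$$
H(z):=h(z)+h(\omega z)+h(\omega^2z).
$$
\end{Lemma}

\begin{proof}
The $n$th term of the series \eqref{h} equals $(|z|^2+r_nz)/(r_n|r_n+z|^2)$. Hence $h$ maps the open first quadrant into itself, which gives (a). The modulus in (b) is even in $\tau$, and $\partial_\tau\log|\Ai(s+i\tau)|=\im h(s+i\tau)>0$ for $\tau>0$. Finally, $\sum_{j=0}^2(r+\omega^jz)^{-1}=3r^2/(r^3+z^3)$, so that
\[
\im H(z)=\im(z^3)\sum_{n=1}^\infty\frac{3r_n^2}{|r_n^3+z^3|^2}.\qedhere
\]
\end{proof}

Throughout, we write
$$
t=\varepsilon^{1/3},\qquad \xi_\pm=t(\lambda\pm i),\qquad F=\pi\,\frac{\Bi}{\Ai}.
$$
The function $F$ is analytic in the right half-plane, where $F'=\Ai^{-2}\ne0$ and $F''=2hF'$. The solutions of $-\varepsilon^{-1}y''+ixy=\lambda y$ are the functions $u(t(\lambda-ix))$, where $u$ solves the Airy equation. So for $\re\lambda>0$ the characteristic determinant equals, up to a non-vanishing analytic factor,
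$$
D(t,\lambda)=\frac{F(\xi_+)-F(\xi_-)}{2i}.
$$
The conditions $D=D_\lambda=0$ for a multiple eigenvalue take the form
\begin{equation}\label{crit}
F(\xi_+)=F(\xi_-),\qquad \Ai^2(\xi_+)=\Ai^2(\xi_-).
\end{equation}
For $\lambda>0$ the point $\xi=\xi_+$ lies in the open first quadrant, $\im\xi=t$, and $D=\im F(\xi)$. In this case, with $h$ and $F'$ evaluated at $\xi$,
\begin{equation}\label{der}
\begin{aligned}
D_\lambda&=t\im F', & D_{\lambda\lambda}&=2t^2\im(hF'),\\
D_t&=t^{-1}\im(\xi F'),\qquad & D_{tt}&=2t^{-2}\im(\xi^2hF').
\end{aligned}
\end{equation}

In the terminology of \cite{ST1}, the pairs $(\varepsilon,\lambda_n(\varepsilon))$ form the {\it spectral locus}. Such a pair is {\it critical} if the eigenvalue is multiple. The number $\lambda_*=1/\sqrt3$ is the {\it knot point}.

\medskip
{\bf 4. The main result for the model operator.} The theorem is stated in terms of the two solutions
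$$
U_\pm(z)=\Bi(z)\pm\sqrt3\Ai(z).
$$

\begin{Theorem}[Shkalikov and Tumanov]\label{main}
The zero sets of $U_-$ and $U_+$ lie on the three rays $\arg z=\pm\pi/3,\ \pi$ and are invariant under the rotation by $2\pi/3$ about the origin. The distinct moduli $\alpha_k$ of the zeros of $U_-$ and $\beta_k$ of the zeros of $U_+$ alternate:
$$
0=\alpha_0<\beta_1<\alpha_1<\beta_2<\alpha_2<\ldots.
$$
For $k\ge1$ put $\delta_k=(\beta_k\sqrt3/2)^3$ and $\varepsilon_k=(\alpha_k\sqrt3/2)^3$. Then the following holds.
\begin{itemize}
\item For $0<\varepsilon<\varepsilon_1$ the spectrum is real and simple, and $T(\varepsilon)$ is similar to a self-adjoint operator. For $\varepsilon\ge\varepsilon_1$ there is no such similarity.

\item The critical points of the spectral locus are exactly the points $(\varepsilon_k,\lambda_*)$, $k\ge1$. At each of them the eigenvalue is double, with one Jordan block of size two. For all other $\varepsilon$ the operator is similar to a normal one.

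\item The eigenvalues $\lambda_{2k-1}$ and $\lambda_{2k}$ are real and simple on $(0,\varepsilon_k)$ and collide at $\lambda_*$ when $\varepsilon=\varepsilon_k$. There is a number $\varepsilon_{k,turn}\in(\delta_k,\varepsilon_k)$ such that $\lambda_{2k-1}$ strictly decreases on $(0,\varepsilon_{k,turn}]$ and strictly increases on $[\varepsilon_{k,turn},\varepsilon_k]$. Moreover,
$$
\lambda_{2k-1}(\varepsilon_{k,turn})<\lambda_{2k-1}(\delta_k)=\lambda_*.
$$

\item At $\varepsilon=\varepsilon_k$ this pair leaves the real axis at right angles, in opposite directions, and it is non-real for all $\varepsilon>\varepsilon_k$. Non-real eigenvalues never collide.

\item The eigenfunction for $\lambda_*$ is $U_+\bigl(\delta_k^{1/3}(\lambda_*-ix)\bigr)$ when $\varepsilon=\delta_k$, and $U_-\bigl(\varepsilon_k^{1/3}(\lambda_*-ix)\bigr)$ when $\varepsilon=\varepsilon_k$.

\item As $k\to\infty$,
\begin{gather*}
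\varepsilon_k=\frac{27\sqrt3}{32}\Bigl(\pi k-\frac{\pi}{12}+O\Bigl(\frac1k\Bigr)\Bigr)^2,\\
\delta_k=\frac{27\sqrt3}{32}\Bigl(\pi k-\frac{5\pi}{12}+O\Bigl(\frac1k\Bigr)\Bigr)^2.
\end{gather*}
\end{itemize}
\end{Theorem}

\begin{proof}
{\bf Step 1.} {\it The zeros of $U_\pm$.} By \eqref{zero}, $U_-(0)=U_+'(0)=0$. Uniqueness for the Cauchy problem gives
\begin{equation}\label{rot}
U_+(\omega z)=U_+(z),\qquad U_-(\omega z)=\omega U_-(z).
\end{equation}
Let $\zeta\ne0$ be a zero of $U_\pm$, and put $v(r)=U_\pm(r\zeta)$. Then $v''=\zeta^3rv$, and $v'\bar v$ vanishes at $r=0$ and $r=1$. Hence
$$
\zeta^3\int_0^1r|v|^2\,dr=-\int_0^1|v'|^2\,dr<0,
$$
and $\zeta$ lies on one of the three rays. On the negative ray, the standard expressions for $\Ai$ and $\Bi$ through Bessel functions \cite[Ch. 11]{Olver} give
$$
U_\pm(-r)=\pm2\sqrt{r/3}\;J_{\mp1/3}\bigl(\tfrac23r^{3/2}\bigr),\qquad r>0.
$$
Both functions have infinitely many zeros, and these alternate by Sturm's separation theorem, starting from $\alpha_0=0$. If $j_{\nu,k}$ denotes the $k$th positive zero of $J_\nu$, we obtain
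$$
\varepsilon_k=\frac{27\sqrt3}{32}\,j_{1/3,k}^2,\qquad \delta_k=\frac{27\sqrt3}{32}\,j_{-1/3,k}^2.
$$
The last item of the theorem now follows from McMahon's formula $j_{\nu,k}=\pi(k+\nu/2-1/4)+O(1/k)$ \cite[Ch. XV]{Watson}.

\medskip
{\bf Step 2.} {\it The knot point is a simple eigenvalue for $\varepsilon=\delta_k$, a multiple eigenvalue for $\varepsilon=\varepsilon_k$, and is not an eigenvalue for other $\varepsilon$.}

For $\lambda=\lambda_*$ we have $\xi_-=-\omega\rho$ and $\xi_+=-\omega^2\rho$, where $\rho=2t/\sqrt3$. By \eqref{rot}, the characteristic determinant built from $U_\pm$ is
$$
U_+(\xi_+)U_-(\xi_-)-U_+(\xi_-)U_-(\xi_+)=(\omega-\omega^2)\,U_+(-\rho)\,U_-(-\rho).
$$
It vanishes exactly for $\varepsilon=\delta_k$ and $\varepsilon=\varepsilon_k$. In the first case $U_+(\xi_\pm)=0$, and in the second $U_-(\xi_\pm)=0$, which gives the stated eigenfunctions. Since $2\sqrt3\Ai=U_+-U_-$, it follows from \eqref{rot} that $\Ai(\xi_+)=\omega\Ai(\xi_-)\ne0$ in the first case and $\Ai(\xi_+)=\Ai(\xi_-)$ in the second. So \eqref{crit} holds precisely in the second case.

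\medskip
{\bf Step 3.} {\it Every multiple eigenvalue equals $\lambda_*$.}

Let \eqref{crit} hold. The points $\xi_\pm$ have the same positive real part, and $|\Ai(\xi_+)|=|\Ai(\xi_-)|$. By Lemma \ref{lem}(b), $|\im\lambda+1|=|\im\lambda-1|$. Thus $\lambda$ is real and $\xi_-=\overline{\xi_+}$.

Suppose that $\xi_+^3$ is not real. Then the solutions $u_j(z)=\Ai(\omega^jz)$, $j=0,1,2$, do not vanish at $\xi_\pm$. Each is a linear combination of $\Ai$ and $\Bi$, so $u_j/\Ai=A_j+B_jF$ with constants $A_j$, $B_j$. Taking logarithmic derivatives, we get
$$
h(z)-\omega^jh(\omega^jz)=\frac{B_j}{(A_j+B_jF(z))\Ai^2(z)}.
$$
By \eqref{crit}, the right-hand side has the same value at $\xi_+$ and at $\xi_-$. Multiply by $-\omega^{-j}$ and sum over $j$. Since $1+\omega^{-1}+\omega^{-2}=0$, the left-hand sides add up to $H(z)$. Therefore
$$
H(\xi_+)=H(\xi_-)=\overline{H(\xi_+)},
$$
contrary to Lemma \ref{lem}(c). Hence $0=\im(\xi_+^3)=\varepsilon(3\lambda^2-1)$, that is, $\lambda=\lambda_*$.

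By Steps 2 and 3, the critical points are exactly the points $(\varepsilon_k,\lambda_*)$. In particular, non-real eigenvalues never collide.

\medskip
{\bf Step 4.} {\it The behavior near a critical point.}

Let $t_k=\varepsilon_k^{1/3}$. At $(t_k,\lambda_*)$ we have $D_\lambda=0$, so $F'(\xi)$ is real. By \eqref{der} and Lemma \ref{lem}(a),
$$
D_t=F'(\xi)\ne0,\qquad D_{\lambda\lambda}=2cF'(\xi),\qquad\text{where } c=t_k^2\im h(\xi)>0.
$$
Thus the eigenvalue is exactly double, and its single eigenfunction gives one Jordan block. By the implicit function theorem, near this point the equation $D=0$ is equivalent to $t_k-t=c(\lambda-\lambda_*)^2+\ldots$, a convergent series with real coefficients. Extracting the square root and inverting, we find that the two eigenvalues near $\lambda_*$ are
$$
\psi\bigl(\pm\sqrt{t_k-t}\,\bigr),\qquad \psi(s)=\lambda_*+c^{-1/2}s+\ldots,
$$
where $\psi$ also has real coefficients. Just before $\varepsilon_k$ they are real and lie on opposite sides of $\lambda_*$. Just after $\varepsilon_k$ they are non-real, and they leave $\lambda_*$ in the directions $\pm i$.

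\medskip
{\bf Step 5.} {\it The order of the collisions.}

Put $\varepsilon_0=1$; by \eqref{start} and Step 2, $\varepsilon_0<\delta_1$. We prove by induction on $k$ that the eigenvalues $\lambda_n$ with $n\ge2k-1$ are real and greater than $\lambda_*$ on $(0,\varepsilon_{k-1}]$, while those with $n\le2k-2$ are non-real on $(\varepsilon_{k-1},\varepsilon_k)$. For $k=1$ this follows from \eqref{start}.

Assume the claim for some $k$. By Steps 2 and 3, the eigenvalues $\lambda_n$ with $n\ge2k-1$ are simple on $(0,\varepsilon_k)$, so they remain real and keep their order. In $(\varepsilon_{k-1},\varepsilon_k)$ the knot point is an eigenvalue only once, at $\delta_k$. The eigenvalue that reaches it must be the least real one, $\lambda_{2k-1}$, and the other real eigenvalues stay to the right of it. Hence, of the two real eigenvalues that tend to $\lambda_*$ as $\varepsilon\uparrow\varepsilon_k$, the left one is $\lambda_{2k-1}$ and the right one is its neighbor $\lambda_{2k}$. In particular,
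\begin{equation}\label{dip}
\lambda_{2k-1}(\delta_k)=\lambda_{2k-1}(\varepsilon_k)=\lambda_*,\qquad
\lambda_{2k-1}<\lambda_*\ \text{ on }(\delta_k,\varepsilon_k).
\end{equation}
By Step 4 this pair becomes non-real. Being simple, it remains so on $(\varepsilon_k,\varepsilon_{k+1})$. Every other eigenvalue differs from $\lambda_*$ at $\varepsilon_k$. It is therefore simple on $(\varepsilon_{k-1},\varepsilon_{k+1})$ and stays real or non-real throughout this interval. This proves the claim for $k+1$, and shows that no eigenvalue ever returns to the real axis.

So the spectrum is simple exactly when $\varepsilon\notin\{\varepsilon_k\}_{k\ge1}$, and real exactly when $\varepsilon\le\varepsilon_1$. The assertions on similarity follow from the criterion in Section 2.

\medskip
{\bf Step 6.} {\it Each odd eigenvalue turns exactly once.}

Regard $\lambda=\lambda_{2k-1}$ as a function of $t\in(0,t_k)$. If $\lambda'(t)=0$, then $D_t=0$, so $q=\xi F'(\xi)$ is real and non-zero. By \eqref{der},
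$$
D_\lambda=tq\im(1/\xi)=-qt^2|\xi|^{-2},\qquad D_{tt}=2qt^{-2}\im(\xi h(\xi)).
$$
Differentiating the identity $D(t,\lambda(t))=0$ twice and using Lemma \ref{lem}(a), we get at such a point
$$
\lambda''(t)=-\frac{D_{tt}}{D_\lambda}=\frac{2|\xi|^2}{t^4}\,\im(\xi h(\xi))>0.
$$
Thus every stationary point is a strict local minimum. There is at most one, since between two of them there would be a local maximum. By \eqref{dip} there is one, with $\varepsilon=\varepsilon_{k,turn}\in(\delta_k,\varepsilon_k)$ and $\lambda<\lambda_*$. Consequently $\lambda'<0$ before this point and $\lambda'>0$ after it. The theorem is proved.
\end{proof}

\end{document}
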